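\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\eps{\varepsilon}
\newcommand\om{\omega}
\newcommand\cT{\mathcal T}
\newcommand\cK{\mathcal K}
\newcommand\cH{\mathcal H}
\newcommand\dd{\,\mathrm d}
\newcommand\norm[1]{\|#1\|}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\ett[1]{\mathbf 1\{#1\}}

\title{Successive minimum matchings and tours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Give the edges of $K_n$ independent uniform or exponential costs. Take a cheapest Hamilton cycle, delete its edges, take a cheapest Hamilton cycle in what remains, and so on. We show that the cost of the $k$th cycle converges to a constant $\gamma_k$, and that $\gamma_k=2k+o(1)$ as $k\to\infty$. For successive perfect matchings the limits also exist; they are $k+\frac12+o(1)$ in $K_{n,n}$, and half as much in $K_n$. This answers questions of Janson and Sorkin and of Gerke, Mezei and Sorkin.

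The constants are given by a sequence of projections in a Hilbert space, each a quadratically regularized transport problem. The same projections describe the joint local limit of the first $k$ solutions. We also treat $k$ edge-disjoint solutions of minimum combined cost. In the limit they are strictly cheaper than the successive ones for every $k\ge2$, and the saving tends to a finite positive constant as $k\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem definition and main results}

Let the edges of a graph $G_n$ have i.i.d.\ costs $w_e$, distributed as either $U(0,1)$ or $\operatorname{Exp}(1)$. We consider three classical problems. Each asks for a cheapest spanning $b$-regular subgraph of a certain kind, which we call a \emph{solution}.
\[
\begin{array}{l|l|l|c|c|c}
\text{problem}&G_n&\text{solution}&b&\theta&a_k\\ \hline
\text{assignment}&K_{n,n}&\text{perfect matching}&1&1&k+1/2\\
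\text{matching}&K_n,\ n\text{ even}&\text{perfect matching}&1&1/2&k/2+1/4\\
\text{tour}&K_n&\text{Hamilton cycle}&2&1/2&2k
\end{array}
\]
Here $2\theta n$ is the number of vertices, and $a_k:=\theta\bigl(b^2(k-\frac12)+b\bigr)$. The cost $w(M_1)$ of the cheapest solution $M_1$ is known to converge. The limit is $\zeta(2)$ for assignments, by a theorem of Aldous \cite{Aldous01}; it is $\zeta(2)/2$ for matchings, see \cite{W08}; and it is $2.0415\ldots$ for tours, by a theorem of W\"astlund \cite{W10}.

Let $M_k$ be the cheapest solution having no edge in $M_1\cup\dots\cup M_{k-1}$. For fixed $k$ and large $n$ it exists, by the theorems of Hall and Dirac, and it is a.s.\ unique. Our first result is that its cost has a limit too.

\begin{theorem}\label{T0}
For each of the three problems and each $k\ge1$, there is a constant $\gamma_k$, the same for both cost distributions, such that $w(M_k)\to\gamma_k$ in $L^1$ as $n\to\infty$.
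\end{theorem}

The constants have a short description. Let $S=(S_1,S_2,\dots)$ list every $b$th point of a rate 1 Poisson process on $(0,\infty)$, and let $S'$ be an independent copy. Put $h_0:=0$, and let $h_k$ be the function of $(S,S')$ that minimizes $\E h^2$ subject to
\begin{equation}\label{var}
h\ge h_{k-1},\qquad \E(h\mid S)=S_k,\qquad \E(h\mid S')=S_k'.
\end{equation}
Then
\begin{equation}\label{Gamma}
\Gamma_k:=\gamma_1+\dots+\gamma_k=\frac\theta2\,\E h_k^2 .
\end{equation}
Informally, $h_k/n$ is the price below which an edge between two typical vertices would be used by one of the first $k$ solutions. Example \ref{Ezeta} recovers $\zeta(2)$ from this formula. For large $k$, the formula determines $\gamma_k$ up to an additive error $o(1)$.

\begin{theorem}\label{Tasy}
As $k\to\infty$,
\[
\gamma_k=\begin{cases}
k+\frac12+o(1)&\text{for assignments},\\
\frac k2+\frac14+o(1)&\text{for matchings},\\
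2k+o(1)&\text{for tours}.
\end{cases}
\]
Moreover, the series $\kappa:=\sum_{k=1}^\infty(\gamma_k-a_k)$ converges, and $\kappa>0$.
\end{theorem}

There are also bounds valid for every $k$, see Theorem \ref{Tbounds}. For example, for tours $\gamma_k\le 2k+0.0416$, and $4\le\gamma_2\le4.0416$.

We may instead choose $k$ edge-disjoint solutions all at once. Let $\hat W_k$ be their least possible total cost. Although this is of order $k^2$, the greedy choice loses only a bounded amount.

\begin{theorem}\label{Tcoll}
For each of the three problems and each $k\ge1$, $\hat W_k$ converges in $L^1$ to a constant $\hat\Gamma_k$, given by \eqref{hatGamma}. We have $\hat\Gamma_k<\Gamma_k$ for every $k\ge2$, and $\Gamma_k-\hat\Gamma_k\to\kappa$ as $k\to\infty$.
\end{theorem}

\subsection{Motivations and earlier work}

Frieze \cite{Frieze85} proved that the cost of the minimum spanning tree of $K_n$ tends to $\zeta(3)$. Janson and Sorkin \cite{JS} showed that the $k$th successive tree also has a limiting cost. They placed it within $2\sqrt k$ of $2k$, conjectured that it is $2k-1+o(1)$, and asked what happens for matchings. Gerke, Mezei and Sorkin \cite{GMS} treated successive shortest paths. They listed as unexplored both the successive and the collective versions of the three problems above. For trees, the collective version was studied by Frieze and Johansson \cite{FJ}, and it is shown in \cite{JS} to differ from the successive one when $k=2$.

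The analysis of trees rests on Kruskal's algorithm, in which the fate of an edge depends only on cheaper edges. Matchings and tours have no such rule. The exact formulas of \cite{W08,W10} use independent costs, and independence is lost when $M_1$ is deleted.

We work in the framework of Aldous \cite{Aldous92,Aldous01}: a solution of a distributional equation yields a candidate optimum on an infinite tree, which is then compared with all invariant competitors. Sections \ref{SSconstr} and \ref{SSopt} adapt his arguments for the first assignment. In that case Bandyopadhyay \cite{Band} proved that the optimum on the tree is a function of the costs; see also \cite{ELMP} for matchings on other trees. For $k=1$, our equation \eqref{cavity} is a form of the cavity equation of \cite{KM,Aldous01}, studied for general $b$ in \cite{Khand}.

The main new step is to recognize that the equations for all $k$ together are the optimality conditions of \eqref{var}. This provides a solution. It also makes the passage from $k-1$ to $k$ a nonexpansive map of a Hilbert space, which is the basis of Theorem \ref{Tasy}.

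\subsection{Some notation}

We write $x_+:=\max(x,0)$, $x_-:=(-x)_+$ and $x\wedge y:=\min(x,y)$. Spanning subgraphs are identified with their edge sets, $w(H)$ is the total cost of $H$, and $N:=2\theta n$. The letter $C$ denotes constants, not always the same.

\section{Model and main structural results}

\subsection{Model}\label{SSmodel}

Give the edge $e$ of $G_n$ the \emph{length} $\ell_e:=nw_e$, and root $G_n$ at a uniformly random vertex $o$. The \emph{Poisson weighted infinite tree} $\cT$ is the tree with root $o$ in which the lengths of the edges from each vertex to its children form a rate 1 Poisson process on $(0,\infty)$, independently for different vertices.

We shall put random marks on the edges, or directed edges, of $\cT$. A marking is \emph{unimodular} (or involution invariant) if
\begin{equation}\label{mtp}
\E\sum_{v\sim o}\varphi(o,v)=\E\sum_{v\sim o}\varphi(v,o)
\end{equation}
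for every measurable $\varphi\ge0$ depending on the isomorphism class of the marked tree with an ordered pair of adjacent vertices. In that case, whatever holds a.s.\ at the root holds a.s.\ at every vertex.

\emph{Local convergence} means convergence in distribution of the balls around the root, with their lengths and marks, where distance is measured by $\ell$. We use the following standard facts \cite{Aldous92,AS,AL}.
\begin{enumerate}
\item[(L1)] $G_n$ converges locally to $\cT$. Seen from two independent roots, it converges to two independent copies of $\cT$.
\item[(L2)] If the edges of $G_n$ are marked in any way from a fixed finite set, then the marked graphs are tight, and every subsequential limit is a unimodular marking of $\cT$.
\item[(L3)] Two unimodular markings of $\cT$ that are conditionally independent given the lengths are jointly unimodular.
\end{enumerate}
To see (L3), note that \eqref{mtp} holds for the unmarked tree. Hence a marking is unimodular exactly when its conditional law given the lengths is a.s.\ unchanged on moving the root to a neighbour, and this property passes to products.

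A \emph{$b$-factor} of $\cT$ is a random edge set $F$ in which all degrees equal $b$. We regard it as a marking, and define its cost by
\[
c(F):=\E\sum_{v:\,ov\in F}\ell_{ov}.
\]
For a random subgraph $H$ of $G_n$, the same expression equals $\E w(H)/\theta$.

\subsection{More notation}

Let $b$ be any positive integer. Let $\mu$ be the law on $\Omega:=(0,\infty)^{\mathbb N}$ of a sequence $\om=(\om_1,\om_2,\dots)$ of independent Gamma variables with shape $b$ and scale 1, so that $\E\om_k=\operatorname{Var}\om_k=b$. Put $S_k:=\om_1+\dots+\om_k$. Let $\om'$ be an independent copy of $\om$. For a function $f$ on $\Omega$ we write $f=f(\om)$ and $f'=f(\om')$. The symbols $\E'$ and $\P'$ refer to $\om'$ alone.

A \emph{kernel} is a symmetric real function in $L^2(\Omega^2,\mu^2)$. We write $\norm\cdot$ and $\ip{\cdot,\cdot}$ for the norm and inner product of $L^2$. A kernel $r$ is \emph{centred} if $\E'r=0$; it is then orthogonal to $f+f'$ for every $f\in L^2$. Let
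\[
\cK_k:=\{\text{kernels }d:\ d\ge0,\ \E'd=\om_k\}.
\]
This set is closed and convex, and contains $\om_k\om_k'/b$. The minimizer in \eqref{var} is unique, hence symmetric, and so
\begin{equation}\label{hk}
h_k=h_{k-1}+d_k,\qquad\text{where $d_k$ minimizes $\norm{h_{k-1}+d}$ over $d\in\cK_k$}.
\end{equation}
From now on, $\Gamma_k$ and $\gamma_k$ are defined by \eqref{Gamma}.

\subsection{Structure theorems}

The limiting problem on the tree has the following solution.

\begin{theorem}\label{Ttree}
For every $b\ge1$ there are edge-disjoint unimodular $b$-factors $F_1,F_2,\dots$ of $\cT$ such that, for every $k\ge1$, the following hold.
\begin{enumerate}
\item[(i)] $F_k$ is a measurable function of the lengths.
\item[(ii)] For every measurable $\varphi\ge0$,
\[
\E\sum_{v:\,ov\in F_k}\varphi(\ell_{ov})=\E\int_{h_{k-1}}^{h_k}\varphi(t)\dd t .
\]
In particular, $\theta c(F_k)=\gamma_k$.
\item[(iii)] If $M$ is a unimodular $b$-factor disjoint from $F_1\cup\dots\cup F_{k-1}$, then $c(M)\ge c(F_k)$, with equality only if $M=F_k$ a.s.
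\end{enumerate}
\end{theorem}

\begin{theorem}\label{Tlocal}
For each of the three problems and each $k\ge1$, the marked graph $(G_n;M_1,\dots,M_k)$ converges locally to $(\cT;F_1,\dots,F_k)$. The empirical distribution of the edge lengths in $M_k$ converges weakly, in probability, to the law with density
\[
p_k(t):=b^{-1}\,\P(h_{k-1}<t<h_k).
\]
\end{theorem}

\begin{theorem}\label{Tnormal}
If $\xi_k$ has density $p_k$, then $(\xi_k-bk)/\sqrt{2bk}$ converges in distribution to $N(0,1)$ as $k\to\infty$.
\end{theorem}

Thus the lengths in $M_k$ are spread over a window of width $\sqrt k$, although Theorem \ref{Tasy} locates their mean to within $o(1)$.

\section{Bounds on the limiting cost}

Define
\[
\eta_k:=\om_k+\om_k'-b,\qquad r_k:=h_k-(S_k+S_k'-bk).
\]
The kernel $r_k$ is centred, and $\norm{S_k+S_k'-bk}^2=b^2k^2+2bk$. Hence
\begin{equation}\label{Gr}
\Gamma_k=\frac\theta2\bigl(b^2k^2+2bk+\norm{r_k}^2\bigr)=\sum_{i=1}^ka_i+\frac\theta2\norm{r_k}^2 .
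\end{equation}
For every $d\in\cK_k$ the kernel $r_{k-1}+d-\eta_k$ is centred. By orthogonality, \eqref{hk} is therefore equivalent to
\begin{equation}\label{rk}
r_k=r_{k-1}+d_k-\eta_k,\qquad \norm{r_k}=\min_{d\in\cK_k}\norm{r_{k-1}+d-\eta_k}.
\end{equation}
By induction, $r_k$ depends only on the first $k$ coordinates of $\om$ and $\om'$: conditional expectation on these preserves $\cK_k$ and does not increase the norm.

\begin{theorem}\label{Tbounds}
We have $\gamma_1>a_1$ and, for every $k\ge1$,
\[
\gamma_k-a_k\le\gamma_1-a_1\le\sum_{i=1}^k(\gamma_i-a_i).
\]
\end{theorem}

\begin{proof}
Since $h_1\ge0$ and $\P(\eta_1<0)>0$, we have $r_1\ne0$. Next, take $d=h_1(\om_k,\om_k')$ in \eqref{rk}. Then $d-\eta_k$ is a copy of $r_1$ independent of $r_{k-1}$, so $\norm{r_k}^2\le\norm{r_{k-1}}^2+\norm{r_1}^2$. Finally, $\E(r_k\mid\om_k,\om_k')=d-\eta_k$ with $d=\E(d_k\mid\om_k,\om'_k)\in\cK_k$. Hence $\norm{r_k}\ge\norm{d-\eta_k}\ge\norm{r_1}$. The three claims now follow from \eqref{Gr}.
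\end{proof}

\begin{example}
The case $k=2$ gives $a_2\le\gamma_2\le a_2+\gamma_1-a_1$. Thus $2.5\le\gamma_2\le2.645$ for assignments, and $4\le\gamma_2\le4.0416$ for tours.
\end{example}

\section{Preliminaries}

\subsection{Potentials}

Problem \eqref{hk} is a quadratically regularized optimal transport problem. Duality for such problems is studied in \cite{LMM,Nutz}. We prove the version that we need.

\begin{lemma}\label{Ldual}
Let $g$ be a kernel and $k\ge1$. Let $\mathcal D$ be the set of measurable $f:\Omega\to\mathbb R$ with $f_+\in L^2$ and $\om_kf\in L^1$. There is $f\in\mathcal D$ such that $d:=(f+f'-g)_+$ belongs to $\cK_k$. For any such $f$, the kernel $d$ minimizes $\norm{g+d}$ over $\cK_k$, and
\begin{equation}\label{slack}
\ip{g+d,d}=2\E(\om_kf).
\end{equation}
If $g$ depends only on the first $k$ coordinates, then $f$ can be chosen to do so too.
\end{lemma}

\begin{proof}
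Write $s:=\om_k$. We minimize over $\mathcal D$ the convex functional
\[
J(f):=\tfrac12\norm{(f+f'-g)_+}^2-2\E(sf).
\]
Given $f$, choose $m$ with $\E(s;f\le m)\ge3b/4$ and $\E(s;f\ge m)\ge b/4$. By Cauchy--Schwarz, $\P(f\ge m)\ge c_0^2$, where $c_0:=b/(4\norm s)$. Let $u:=(f+m)_+$ and $v:=(f+m)_-$. Then $\norm{(f+f')_+}\ge c_0\norm u$. If $m<0$, then $v\ge2|m|$ on $\{f\le m\}$, so $\E(sv)\ge\frac32b|m|$. For either sign of $m$ it follows that $\E(sv)+bm\ge\frac15(\E(sv)+b|m|)$. Since $f=u-v-m$,
\[
J(f)\ge\tfrac12\bigl(c_0\norm u-\norm g\bigr)_+^2-2\norm s\,\norm u+\tfrac25\bigl(\E(sv)+b|m|\bigr).
\]
Thus $J$ is bounded below, and $\norm{f_+}$ and $\E(s|f|)$ stay bounded along a minimizing sequence.

By Koml\'os's theorem \cite{Komlos}, a sequence bounded in $L^1(s\dd\mu)$ has a subsequence whose Ces\`aro means converge a.e.\ to a finite function $f$. The means are still minimizing, by convexity. Their positive parts are bounded in $L^2$, and so are uniformly integrable after multiplication by $s$. Fatou's lemma, applied to the other terms, shows that $f\in\mathcal D$ and that $f$ minimizes $J$. Differentiating $J(f+t\varphi)$ at $t=0$, for bounded $\varphi$, gives $\E'd=s$.

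Now let $f\in\mathcal D$ be any function with $d\in\cK_k$. For $\tilde d\in\cK_k$, the product $(f+f')\tilde d$ is integrable, with mean $2\E(sf)$. Also $g+d\ge f+f'$, with equality where $d>0$. This gives \eqref{slack} and $\ip{g+d,\tilde d-d}\ge0$, so $d$ is the minimizer. For the last assertion, run the argument on the first $k$ coordinates.
\end{proof}

Taking $g=h_{k-1}$, we obtain functions $f_k$ of $\om_1,\dots,\om_k$ with
\begin{equation}\label{hf}
h_k=\max(0,\,f_1+f_1',\,\dots,\,f_k+f_k').
\end{equation}
For fixed $\om_1,\dots,\om_{k-1}$, let
\[
\Lambda_k(x):=\E'(x+f_k'-h_{k-1})_+ .
\]
This function is finite and convex, and increases from $0$ to $\infty$, so it takes each positive value exactly once. The condition $d_k\in\cK_k$ says that
\begin{equation}\label{cavity}
\Lambda_k\bigl(f_k(\om)\bigr)=\om_k .
\end{equation}
Changing $f_1,f_2,\dots$ successively on null sets, we may assume that \eqref{hf} and \eqref{cavity} hold everywhere.

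If $m$ is a median of $f_k$, then
\begin{equation}\label{lin}
S_{k-1}+\Lambda_k(x)=\E'\max(h_{k-1},x+f_k')\ge\tfrac12(x+m).
\end{equation}
Hence $f_k\le2S_k-m$, and $\E e^{f_k/4}<\infty$. In turn $\om_k\le\E'(f_k+f_k')_+\le Ce^{f_k/4}$, so $f_k\ge4\log\om_k-C$. Consequently $f_k\in L^1$.

\begin{example}\label{Ezeta}
Let $b=k=1$ and $f:=\log(e^{\om_1}-1)$. Then $f$ has the logistic distribution, and $\E(x+f)_+=\log(1+e^x)$. Thus $(f+f')_+\in\cK_1$, and this kernel is $h_1$ by Lemma \ref{Ldual}. The logistic law is symmetric with variance $\pi^2/3$, so $\frac12\norm{h_1}^2=\frac14\E(f+f')^2=\zeta(2)$.
\end{example}

\subsection{Completing a partial solution}

A \emph{partial solution} is a matching if $b=1$, and a union of vertex-disjoint paths if $b=2$. Its \emph{deficiency} is $bN/2$ minus its number of edges. We need to complete it cheaply while avoiding the earlier solutions. As in \cite{GMS}, we let an adversary choose the forbidden edges. For tours we use rotations in the manner of P\'osa \cite{Posa}; compare Frieze's conversion of a 2-factor into a tour \cite{Frieze04}.

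\begin{lemma}\label{Lpatch}
For every $D$ there is $C$ such that, for large $n$, the following holds with probability at least $1-ne^{-n^{2/3}}$. For every $R\subseteq G_n$ of maximum degree at most $D$, and every partial solution $H$ disjoint from $R$, there is a solution $M$ disjoint from $R$ with
\[
w(M)\le w(H)+C(m/n)^{1/3},
\]
where $m$ is the deficiency of $H$.
\end{lemma}

\begin{proof}
Let $\eps_0:=10^{-4}$. For an integer $1\le a\le\eps_0n$, put $s:=\lceil\sqrt{an}\rceil$ and $\lambda_a:=C_0a^{-2/3}n^{-1/3}$. Call an edge \emph{usable} if it costs at most $\lambda_a$ and is not in $R$. We claim that, for large $C_0$ and with the stated probability, the following hold for all $a$ and $R$.
\begin{enumerate}
\item[(a)] Every set of $a$ vertices is joined by usable edges to more than $20s$ other vertices.
\item[(b)] Any two disjoint sets of $s$ vertices are joined by a usable edge.
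\end{enumerate}
In $K_{n,n}$ we consider only sets within one side, and in (b) they lie on opposite sides.

If (a) fails, there are sets $A$ and $B$ of sizes $a$ and $20s$ such that at most $Da$ edges of cost $\le\lambda_a$ lead from $A$ to the complement of $A\cup B$. If (b) fails, two sets of size $s$ are joined by at most $Ds$ such edges. Put $L:=a^{1/3}n^{2/3}$. In both cases the number of such edges, for fixed sets, is binomial with mean at least $an\lambda_a/4=C_0L/4$. The sets can be chosen in $\exp(O(s\log(en/s)))=e^{O(L)}$ ways, and $Ds=O(L)$. Chernoff's bound makes the failure probability for a given $a$ at most $e^{-L}$, which proves the claim.

It remains to lower a deficiency $m\ge1$ by one, avoiding $R$, at an added cost of at most $Cm^{-2/3}n^{-1/3}$. Summing these costs then gives the lemma.

Let $a:=\max(1,\lfloor m/2\rfloor)$, and choose disjoint $a$-sets $A_1,A_2$ as follows. If $b=1$, they consist of unmatched vertices, on opposite sides in $K_{n,n}$. If $b=2$, then $H$ consists of $m$ paths, counting isolated vertices, and we orient each of them. For $m\ge2$ the sets consist of initial vertices of paths. For $m=1$ they are the two ends of the path.

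If $a>\eps_0n$, then (b) with $\lfloor\eps_0^2n\rfloor$ in place of $a$ gives an edge outside $R$ between $A_1$ and $A_2$, of cost $O(1/n)$, and we add it to $H$. So let $a\le\eps_0n$. Then $2m\le s$.

\emph{Matchings.} Write $x^*$ for the partner of a matched vertex $x$. By (a), there are $s$-sets $N_1,N_2$ of matched vertices, with $N_2$ disjoint from $N_1\cup N_1^*$, such that each vertex of $N_i$ has a usable edge to $A_i$. By (b) there is a usable edge $x^*y^*$ with $x\in N_1$ and $y\in N_2$. This gives an augmenting path whose three new edges are usable.

\emph{Tours.} Order the vertices by listing the oriented paths one after another. An interior vertex $x$ of a path has a predecessor $x^-$ and a successor $x^+$. By (a), there are disjoint sets $N_1,N_2$ of $8s$ interior vertices each, such that each vertex of $N_i$ has a usable edge to $A_i$; fix one such edge per vertex. Exchanging the indices if necessary, the first half of $N_1$ precedes the second half of $N_2$. Keep only the first $2s$ vertices of $N_1$ and the last $2s$ of $N_2$.

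For $x\in N_1$ and $y\in N_2$, let $ux$ and $vy$ be their fixed edges. We define below $x^*\in\{x^-,x^+\}$, depending only on $x$, and $y^*\in\{y^-,y^+\}$, depending only on $y$. The resulting sets $N_1^*$ and $N_2^*$ are disjoint, with at least $s$ vertices each, so by (b) some $x^*y^*$ is usable. We delete $xx^*$ and $yy^*$, and then add $ux$, $vy$ and $x^*y^*$.

Let $m=1$. If $u$ is the first vertex, take $x^*=x^-$ and $y^*=y^+$. If $u$ is the last vertex, take $x^*=x^+$ and $y^*=y^+$. We obtain, respectively, the tours
\[
u,\ x\cdots y,\ v\cdots y^+,\ x^-\cdots u
\qquad\text{and}\qquad
v\cdots x,\ u\cdots y^+,\ x^+\cdots y,\ v .
\]

Let $m\ge2$, and let $P$ be the path containing $y$. Take $x^*=x^-$. Take $y^*=y^-$ if $v\in P$, and $y^*=y^+$ otherwise. The deletions leave oriented segments, each with an initial and a terminal end, and the new edges use distinct ends. We must check that they create no cycle. A cycle would use equally many initial and terminal ends. It would also avoid the last segment of $P$, whose terminal end is unused; since $x$ precedes $y$, this segment starts at $y$ if $v\in P$ and at $y^+$ otherwise.

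If $v\notin P$, this excludes $x^-y^+$, and counting ends leaves only a cycle whose single new edge is $vy$. But $v$ and $y$ lie in different segments. If $v\in P$, it excludes $vy$, so the new edges of the cycle are $ux$ and $x^-y^-$. As $u\notin P$, the segment ending at $y^-$ must start at $x$. Then $x^-\in P$, so the segment ending at $x^-$ cannot start at $u$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Ttree}}

\subsection{The choices of one vertex}

An \emph{offer} is a pair $(t,\om')\in(0,\infty)\times\Omega$, consisting of a length and a \emph{type}. Given a countable set of offers, we select from it in rounds $k=1,2,\dots$. In round $k$ an offer has \emph{value} $t-f_k(\om')$, and we accept the $b$ offers of least value among those not yet accepted. The one of largest value among these $b$ is \emph{critical}. Let $X_k$ be its value, and let $X_k+\Delta_k$ be the least value of the offers that remain. Define
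\[
q_k(\om):=\P'\bigl(d_k(\om,\om')>0\bigr),
\]
which is positive because $\E'd_k=\om_k$.

\begin{lemma}\label{Lsel}
Let the offers form a Poisson process with intensity $\mathrm dt\dd\mu$. Then a.s.\ all rounds are well defined and without ties. There is a random $\om\sim\mu$, called the \emph{output}, such that $\om_k$ is a function of $X_1,\dots,X_k$ and $X_k=f_k(\om)$ for all $k$. Both $X_k$ and $X_k+\Delta_k$ are integrable. Furthermore, conditionally on $\om_1,\dots,\om_k$,
\begin{enumerate}
\item[(i)] the type of the critical offer in round $k$ has law $q_k(\om)^{-1}\ett{d_k(\om,\om')>0}\dd\mu(\om')$;
\item[(ii)] $\Delta_k>\eps$ with probability at most $e^{-\eps q_k(\om)}$, for every $\eps>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose inductively that $\om_1,\dots,\om_{k-1}$ have been defined and that, given the offers accepted so far, the others form a Poisson process with intensity $\ett{t>h_{k-1}(\om,\om')}\dd t\dd\mu(\om')$. In terms of the value $z=t-f_k(\om')$, this intensity is
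\[
\ett{z+f_k(\om')>h_{k-1}(\om,\om')}\dd z\dd\mu(\om').
\]
The mass of $\{z\le x\}$ is $\Lambda_k(x)$. Hence $\Lambda_k$ maps the values to a rate 1 Poisson process on $(0,\infty)$. So $\om_k:=\Lambda_k(X_k)$ has the Gamma law and is independent of the past, and $X_k=f_k(\om)$ by \eqref{cavity}. By the strong Markov property, the offers with $z>X_k$ still form a Poisson process. By \eqref{hf}, its region is $\{t>h_k\}$, which completes the induction.

Given its value $z$, an offer has a type distributed as $\mu$ conditioned on $z+f_k'>h_{k-1}$. This gives (i). The values have intensity $\P'(z+f_k'>h_{k-1})$, which is at least $q_k(\om)$ for $z\ge X_k$. This gives (ii). Finally, $f_k\in L^1$, and $\Lambda_k(X_k+\Delta_k)$ has mean $b+1$, so $X_k+\Delta_k$ is integrable by \eqref{lin}.
\end{proof}

\subsection{The construction, and part (ii)}\label{SSconstr}

By Lemma \ref{Lsel} and Kolmogorov's extension theorem, we can give each vertex $v$ of $\cT$ a type $\om^v\in\Omega$ with the following two properties. The types in any one generation are i.i.d.\ with law $\mu$, independently of the lengths between that generation and the root. And $\om^u$ is the output for the offers $(\ell_{uv},\om^v)$, where $v$ ranges over the children of $u$.

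If $u$ is the parent of $v$, put $\om^{v\to u}:=\om^v$. Working outwards from the root, define the remaining \emph{messages} so that, for every directed edge,
\begin{equation}\label{msg}
\om^{u\to v}\text{ is the output for the offers }(\ell_{ux},\om^{x\to u}),\quad x\sim u,\ x\ne v .
\end{equation}
Consider the $\sigma$-finite measure obtained by summing over the choice of a neighbour $v$ of $o$. By Mecke's formula for Poisson processes, it describes two independent copies of the typed tree, with root types $\om^{o\to v}$ and $\om^{v\to o}$, whose roots are joined by an edge with Lebesgue distributed length. This description is symmetric in $o$ and $v$. Therefore moving the root to a neighbour preserves null events, and by induction all the selections in \eqref{msg} are a.s.\ well defined. By the same symmetry, the messages form a unimodular marking.

Now let each vertex $u$ select from the offers $(\ell_{ux},\om^{x\to u})$ of all its neighbours. Until the offer of $v$ is accepted, this selection agrees with the one in \eqref{msg}, whose critical values are $f_k(\om^{u\to v})$. So $u$ accepts $v$ in the first round $k$ for which
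\[
\ell_{uv}<f_k(\om^{u\to v})+f_k(\om^{v\to u}).
\]
The condition is symmetric, so $v$ accepts $u$ in the same round. Let $F_k$ be the set of edges accepted in round $k$. These sets are disjoint $b$-factors, jointly unimodular with the messages. By \eqref{hf}, a.s.\ $uv\in F_k$ if and only if $h_{k-1}<\ell_{uv}<h_k$, with the kernels evaluated at $(\om^{u\to v},\om^{v\to u})$. Mecke's formula now gives part (ii).

\subsection{Towards part (iii)}\label{SSopt}

\begin{lemma}\label{Lopt}
Theorem \ref{Ttree}(iii) holds if $M$ is jointly unimodular with the messages.
\end{lemma}

\begin{proof}
Call an edge \emph{free} if it is not in $F_1\cup\dots\cup F_{k-1}$. Rank the free edges $uv$ at $u$ by their values $z_{uv}:=\ell_{uv}-f_k(\om^{v\to u})$. Let $\alpha_u<\beta_u$ be the values of ranks $b$ and $b+1$. By Lemma \ref{Lsel}, $\alpha_o$ and $\beta_o$ are integrable. Omitting a free edge $uv$ does not affect the first $k-1$ rounds at $u$. Hence $f_k(\om^{u\to v})$ equals $\beta_u$ if $uv\in F_k$, and $\alpha_u$ otherwise. For a free edge, it follows that
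\begin{equation}\label{delta}
\delta(u,v):=\ell_{uv}-\beta_u-\alpha_v=
\begin{cases}
z_{vu}-\alpha_v\le0,&uv\in F_k,\\
z_{uv}-\beta_u\ge0,&uv\notin F_k.
\end{cases}
\end{equation}
By \eqref{mtp}, $\E\sum_{ov\in M}(\beta_o+\alpha_v)=b\,\E(\beta_o+\alpha_o)$, and the same holds for $F_k$. Therefore
\[
c(M)-c(F_k)=\E\sum_{v:\,ov\in M\triangle F_k}|\delta(o,v)|\ge0 .
\]

Suppose that equality holds. Then a.s.\ $\delta(u,v)=\delta(v,u)=0$ for every $uv\in M\triangle F_k$. By \eqref{delta}, such an edge has rank $b$ at both ends if it is in $F_k$, and rank $b+1$ at both ends otherwise. Moreover $\beta_u-\alpha_u=\beta_v-\alpha_v$.

We define a ray without reference to $M$. Let $v_0:=o$. Let $v_{i+1}$ be the child whose offer is critical in round $k$ when $v_i$ selects from its children only, and let $\Delta^{(i)}$ be the gap $\Delta_k$ in that selection.

Suppose that $o$ meets $M\triangle F_k$. Since $M$ and $F_k$ have the same degrees, there is an infinite path from $o$ whose edges lie alternately in $F_k\setminus M$ and $M\setminus F_k$, starting with the former. Its edges have ranks $b,b+1,b,\dots$. At each vertex of the path, the next edge thus has rank $b$ once the edge to the parent is omitted. So the path is $v_0v_1v_2\cdots$. For even $i$ the critical value is $\alpha_{v_i}$, and the next value among the children is at least $\beta_{v_i}$. Hence
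\begin{equation}\label{gap}
\Delta^{(i)}\ge\beta_{v_i}-\alpha_{v_i}=\beta_o-\alpha_o>0\qquad\text{for all even }i .
\end{equation}

We show that \eqref{gap} has probability zero. The first $k$ rounds involve only the first $k$ coordinates of each type, so we discard the other coordinates. Given the offers made to $v_0,\dots,v_{i-1}$ by their children, the offers made to $v_i$ by its children form a Poisson process conditioned to have output $\om^{v_i}$. Thus $(\om^{v_i})_{i\ge0}$ is a Markov chain with initial law $\mu$, and its transitions are given by Lemma \ref{Lsel}(i). Since $d_k$ is symmetric, the chain preserves the finite measure $q_k\dd\mu$, which is equivalent to $\mu$. By Poincar\'e recurrence, $\limsup_iq_k(\om^{v_{2i}})>0$ a.s. Lemma \ref{Lsel}(ii) and the conditional Borel--Cantelli lemma then give $\inf_i\Delta^{(2i)}=0$ a.s.

So a.s.\ the root does not meet $M\triangle F_k$, and hence no vertex does.
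\end{proof}

\subsection{Proofs of parts (i) and (iii)}

Take a second copy of the messages, conditionally independent of the first given the lengths, and let $\tilde F_1,\tilde F_2,\dots$ be its factors. By (L3) the two copies are jointly unimodular. If $\tilde F_i=F_i$ for all $i<k$, then Lemma \ref{Lopt} applies to $M=\tilde F_k$. The costs are equal, so $\tilde F_k=F_k$ a.s. By induction this holds for every $k$. The conditional law of $F_k$ given the lengths is therefore a point mass, which is (i).

For (iii), sample the messages conditionally independently of $M$ given the lengths. By (i) they produce the given factors $F_i$, and by (L3) Lemma \ref{Lopt} applies. \qed

\section{Proofs of Theorems \ref{T0} and \ref{Tlocal}}\label{Sfinite}

A \emph{local rule} $A$ selects edges in any graph with lengths as follows. For some $L<\infty$, it selects only edges of length at most $L$, and its decision on an edge is a function of the neighbourhood of radius $L$ of that edge. We require this function to be continuous at almost every neighbourhood in $\cT$. We write $A$ for the set selected in $\cT$, and $A_n$ for the set selected in $G_n$.

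\begin{lemma}\label{Lrule}
For every $b,k\ge1$ and $\eps>0$, there is a local rule that always selects a graph of maximum degree at most $b$, and such that
\[
\E\sum_{v:\,ov\in A\triangle F_k}(1+\ell_{ov})\le\eps .
\]
\end{lemma}

\begin{proof}
Since $c(F_k)<\infty$, we can choose $L_0$ so that the edges of $F_k$ longer than $L_0$ contribute at most $\eps/2$. Summing over root edges of length at most $L_0$ gives a finite measure on trees with a distinguished directed edge. By Theorem \ref{Ttree}(i), membership of this edge in $F_k$ is a measurable event. The events that depend on a bounded neighbourhood and have null boundary form a generating algebra, so one of them approximates this event as closely as we wish.

Select an edge if both its orientations lie in the approximating event. Then discard all edges at vertices of degree more than $b$. Each such vertex meets a wrongly selected edge, and causes the loss of at most $b$ edges of $F_k$. By \eqref{mtp}, the total error is at most $\eps$ if the approximation is close enough.
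\end{proof}

\begin{proof}[Proof of Theorems \ref{T0} and \ref{Tlocal}]
We use induction on $k$. Assume the local convergence for $k-1$; for $k=1$ this is (L1). Put $R:=M_1\cup\dots\cup M_{k-1}$.

\emph{Step 1: an upper bound.} Take $A$ from Lemma \ref{Lrule}. By the induction hypothesis, the mean degree of the root in $A_n\setminus R$ converges to its mean degree in $A\setminus(F_1\cup\dots\cup F_{k-1})$, which is at least $b-\eps$. Also $\E w(A_n)\le\gamma_k+\eps+o(1)$.

If $b=2$, delete one edge from each cycle of $A_n\setminus R$. For fixed $g$, the edges of length at most $L$ form on average $O(1)$ cycles with fewer than $g$ edges, and $A_n$ has at most $n/g$ other cycles. So on average we delete $o(n)$ edges. In all cases we obtain a partial solution disjoint from $R$, with mean deficiency at most $\eps n+o(n)$.

Apply Lemma \ref{Lpatch} and Jensen's inequality. The exceptional event contributes $o(1)$ to $\E w(M_k)$, by Cauchy--Schwarz and $w(M_k)\le w(G_n)$. Thus $\E w(M_k)\le\gamma_k+\eps+C\eps^{1/3}+o(1)$. As $\eps$ is arbitrary,
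\begin{equation}\label{upper}
\limsup_{n\to\infty}\E w(M_k)\le\gamma_k=\theta c(F_k).
\end{equation}

\emph{Step 2: the local limit.} By (L2), any subsequence has a further subsequence along which $(G_n;M_1,\dots,M_k)$ converges locally to some unimodular $(\cT;F_1,\dots,F_{k-1},M)$. Let $Y_n$ be the total length of the edges of $M_k$ at the root. By \eqref{upper}, $\limsup\E Y_n\le c(F_k)$. In particular these edges do not escape to infinity, so $M$ is a $b$-factor. It is disjoint from $F_1,\dots,F_{k-1}$, and $c(M)\le c(F_k)$ by Fatou's lemma. Theorem \ref{Ttree}(iii) gives $M=F_k$. This proves local convergence along the full sequence.

\emph{Step 3: concentration.} Now $Y_n\ge0$ converges in distribution to a variable with mean $c(F_k)\ge\limsup\E Y_n$, so $(Y_n)$ is uniformly integrable. With $A$ as in Step 1, it follows that
\[
\limsup_{n\to\infty}\E\sum_{v:\,ov\in A_n\triangle M_k}(1+\ell_{ov})\le\eps .
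\]
Let $\varphi$ be continuous with $|\varphi(t)|\le1+t$. Then $\frac2N\sum_{e\in A_n}\varphi(\ell_e)$ is the average over all vertices of a bounded, a.e.\ continuous, local function. By (L1) its mean converges and its variance tends to 0. Letting $\eps\to0$ and using Theorem \ref{Ttree}(ii), we obtain
\[
\frac2N\sum_{e\in M_k}\varphi(\ell_e)\longrightarrow\E\int_{h_{k-1}}^{h_k}\varphi(t)\dd t\qquad\text{in }L^1 .
\]
The choice $\varphi(t)=t$ gives Theorem \ref{T0}, and bounded $\varphi$ give the rest of Theorem \ref{Tlocal}.
\end{proof}

\section{Asymptotics for large $k$}

\subsection{A nonexpansive map}

By \eqref{Gr}, we must show that $\norm{r_k}$ converges. We reverse the coordinates so that the newest comes first. Then every step of \eqref{rk} is the same map.

Let $\cH$ be the Hilbert space of centred kernels. Let $\sigma$ be the shift, acting on functions by replacing every $\om_i$ by $\om_{i+1}$ and every $\om_i'$ by $\om_{i+1}'$. It is an isometry of $\cH$. For $r\in\cH$, let $d(r)$ minimize $\norm{\sigma r+d-\eta_1}$ over $d\in\cK_1$, and put
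\[
\Psi r:=\sigma r+d(r)-\eta_1\in\cH .
\]
By \eqref{rk} and induction, reversing the first $k$ coordinates turns $r_k$ into $x_k:=\Psi^k0$, and $d_k$ into $d(x_{k-1})$.

Minimality gives $\ip{\Psi r,d-d(r)}\ge0$ for all $d\in\cK_1$. Hence $\ip{\Psi r-\Psi\tilde r,d(r)-d(\tilde r)}\le0$, and so
\begin{equation}\label{firm}
\norm{\Psi r-\Psi\tilde r}^2+\norm{d(r)-d(\tilde r)}^2\le\norm{r-\tilde r}^2 .
\end{equation}
In particular, for $0<\lambda<1$ the map $r\mapsto\Psi(\lambda r)$ is a strict contraction, and has a fixed point $r^\lambda\in\cH$.

\subsection{A uniform bound}

\begin{lemma}\label{Lbound}
$\sup_{1/2\le\lambda<1}\norm{r^\lambda}<\infty$.
\end{lemma}

\begin{proof}
All constants in this proof depend only on $b$. Write $r:=r^\lambda$ and $d:=d(\lambda r)$. Lemma \ref{Ldual}, with $k=1$ and $g=\lambda\sigma r-\eta_1$, gives $f\in\mathcal D$ such that
\begin{equation}\label{fix}
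r=\lambda\sigma r-\eta_1+d=\max(\lambda\sigma r-\eta_1,\ f+f').
\end{equation}

\emph{Step 1: an upper bound on $f$.} By \eqref{slack}, and since $r$ is orthogonal to $\eta_1$,
\begin{equation}\label{pos}
2\E(\om_1f)=\ip{r,d}=\ip{r,r-\lambda\sigma r}\ge0 .
\end{equation}
Let $\psi:=\om_1\wedge L$, with $L$ so large that $\E\psi\ge3b/4$. We have $\E'(\psi'\sigma r)=0$, because $\sigma r$ is centred and does not involve $\om_1'$. Also $\E'(\psi'd)\le L\om_1$, and $\E'(\psi'\eta_1)=\om_1\E\psi+\operatorname{Cov}(\psi,\om_1)\ge0$. So \eqref{fix} yields
\[
f\,\E\psi+\E(\psi f)\le\E'(\psi'r)\le L\om_1 .
\]
Thus $f\le a+2L\om_1$, where $a:=-\E(\psi f)/\E\psi$. By \eqref{pos},
\[
0\le\E(\psi f)+\E\bigl((\om_1-\psi)f\bigr)\le-a(2\E\psi-b)+2L\,\E\om_1^2 .
\]
Hence $a\le C$, and $f\le C_1(1+\om_1)$ for some $C_1\ge1$.

\emph{Step 2: the positive part of $r$.} Define
\[
W:=\sup_{i\ge1}\Bigl\{C_1(1+\om_i)-\sum_{j<i}(\om_j-b/2)\Bigr\},\qquad U:=W+W'.
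\]
Then $W\ge1$. Since $\E\om_j>b/2$, bounding a supremum of exponentials by their sum shows that $\E e^{tW}<\infty$ for small $t>0$. Moreover
\begin{equation}\label{W}
W=\max\bigl(C_1(1+\om_1),\ \sigma W-\om_1+b/2\bigr).
\end{equation}
Thus $U\ge f+f'$ and $U\ge\sigma U-\eta_1$. By \eqref{fix},
\[
(r-U)_+\le(\lambda\sigma r-\sigma U)_+\le\lambda\,\sigma(r-U)_+ .
\]
Taking norms and using $\lambda<1$, we conclude that $r\le U$.

\emph{Step 3: a weighted bound on the negative part.} Let $I:=\E(r_-^2/U)$, which is finite. We show that $I\le C$, by testing the minimality of $d$ against a kernel that puts extra mass where $r$ is negative.

Since $r$ is centred, $\E'r_-=\E'r_+\le W+\E W\le C_2W$. For $0<\eps\le1/(2C_2)$, put
\[
p:=\eps r_-/U,\qquad m:=\E'p\le\tfrac12,\qquad Q:=1+p-m-m'+\E m\ge0 .
\]
Then $Q-1$ is the orthogonal projection of $p$ onto $\cH$. Hence $\E'Q=1$, $\ip{r,Q}=\ip{r,p}=-\eps I$, and $\norm Q^2\le1+\eps^2I$. The kernel $\tilde d:=b^{-1}\om_1\om_1'\,\sigma Q$ belongs to $\cK_1$, and $\norm{\tilde d-\eta_1}\le\norm{\tilde d}=(b+1)\norm Q$. Therefore
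\[
\norm r^2\le\norm{\lambda\sigma r+\tilde d-\eta_1}^2
\le\lambda^2\norm r^2-2\lambda b\eps I+(b+1)^2(1+\eps^2I).
\]
So $b\eps I\le(b+1)^2(1+\eps^2I)$, and a small fixed $\eps$ gives $I\le C$.

\emph{Step 4: removing the weight.} Fix $t<\infty$ and let $v:=r_-\wedge t$. By \eqref{fix}, $v\le\sigma v+|\eta_1|$. Let $V:=W^2+(W')^2$. By \eqref{W},
\[
W^2\le C_1^2(1+\om_1)^2+(\sigma W-\om_1+b/2)^2,
\]
so the average of $V$ over $\om_1$ and $\om_1'$ is at most $\sigma(V-bU)+C$. Since $\sigma v$ does not involve these two coordinates, and $V$ and $\eta_1$ have all moments,
\[
\E(v^2V)\le\E\bigl((\sigma v+|\eta_1|)^2V\bigr)\le\E\bigl(v^2(V-bU+C)\bigr)+C\norm v+C .
\]
The term $\E(v^2V)$ is finite and cancels, leaving $\E(v^2U)\le C(1+\norm v^2)$. By Cauchy--Schwarz and Step 3,
\[
\norm v^4\le\E(v^2U)\,\E(v^2/U)\le C(1+\norm v^2).
\]
Hence $\norm v\le C$. Letting $t\to\infty$ bounds $\norm{r_-}$, while $\norm{r_+}\le\norm U$ by Step 2.
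\end{proof}

\subsection{Proofs of Theorems \ref{Tasy} and \ref{Tnormal}}

\begin{proof}[Proof of Theorem \ref{Tasy}]
We first find a fixed point of $\Psi$, by a standard argument for nonexpansive maps, cf.\ \cite{Browder}. By Lemma \ref{Lbound}, $r^\lambda$ converges weakly to some $r_*\in\cH$ along a sequence $\lambda\to1$. By \eqref{firm}, $\norm{\Psi r^\lambda-r^\lambda}\le(1-\lambda)\norm{r^\lambda}\to0$. Hence
\[
\norm{r^\lambda-r_*}^2\ge\norm{\Psi r^\lambda-\Psi r_*}^2=\norm{r^\lambda-r_*}^2+\norm{r_*-\Psi r_*}^2+o(1),
\]
and so $\Psi r_*=r_*$.

Let $y_k:=x_k-r_*$ and $e_k:=d(x_{k-1})-d(r_*)$. Then $y_k=\sigma y_{k-1}+e_k$, and \eqref{firm} gives $\norm{y_k}^2+\norm{e_k}^2\le\norm{y_{k-1}}^2$. Thus $\norm{y_k}$ converges and $\norm{e_k}\to0$. For fixed $m$ it follows that $\norm{y_k-\sigma^my_{k-m}}\to0$. But $\sigma^my_{k-m}$ has mean zero and is independent of the first $m$ coordinates of $\om$ and $\om'$. Functions of finitely many coordinates are dense, so $y_k\to0$ weakly. Consequently
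\[
\norm{r_k}^2=\norm{r_*}^2+2\ip{r_*,y_k}+\norm{y_k}^2
\]
converges. By \eqref{Gr}, so does $\sum_k(\gamma_k-a_k)$, and in particular $\gamma_k-a_k\to0$. Theorem \ref{Tbounds} gives $\kappa\ge\gamma_1-a_1>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tnormal}]
Let $Z_k:=(S_k+S_k'-2bk)/\sqrt{2bk}$. If $h_{k-1}<t<h_k$, then $|t-bk-\sqrt{2bk}\,Z_k|\le|r_k|+d_k$. We have just shown that $r_k$ and $d_k$ are bounded in $L^2$. So for bounded Lipschitz $\varphi$,
\[
b\,\E\varphi\Bigl(\frac{\xi_k-bk}{\sqrt{2bk}}\Bigr)=\E\bigl(d_k\varphi(Z_k)\bigr)+o(1)=\E\bigl(d(r_*)\varphi(Z_k)\bigr)+o(1).
\]
In the last step we reversed the first $k$ coordinates, which preserves $Z_k$, and used $\norm{e_k}\to0$. The kernel $d(r_*)$ has mean $b$ and can be approximated by functions of finitely many coordinates. The contribution of these coordinates to $Z_k$ tends to 0, so the result follows from the central limit theorem.
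\end{proof}

\section{The collective problem}

Fix $k$ and put $B:=bk$. Let $\hat h$ and $\hat F$ be the kernel $h_1$ and the factor $F_1$ obtained when $b$ is replaced by $B$. Define
\begin{equation}\label{hatGamma}
\hat\Gamma_k:=\theta c(\hat F)=\frac\theta2\norm{\hat h}^2 .
\end{equation}
This is the cost of a cheapest $B$-factor. Limits for problems with prescribed degrees were studied by other methods in \cite{W10}, and in $K_{n,n}$ every $k$-factor is a union of $k$ perfect matchings. In $K_n$ we need an approximate decomposition.

\begin{lemma}\label{Ldec}
Let $H$ be a graph on $N$ vertices with maximum degree at most $B$, girth at least $g$, and at least $BN/2-m$ edges. Then $H$ contains $B$ disjoint matchings, each with at least $N/2-C(m+N/g)$ edges, where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
We use induction on $B$, the case $B=1$ being trivial. By Edmonds' theorem \cite{Edmonds}, a nonnegative edge weighting is a convex combination of matchings if each vertex meets weight at most 1 and each odd vertex set $X$ spans weight at most $(|X|-1)/2$. For $B\ge2$ the constant weight $(1-1/g)/B$ qualifies. Indeed, $X$ spans at most $|X|-1$ edges if $|X|<g$, and at most $B|X|/2$ edges in any case. So $H$ has a matching with at least $N/2-m-N/g$ edges. Delete it, and then delete one edge at each of the at most $2(m+N/g)$ vertices that still have degree $B$. The induction hypothesis applies to what remains.
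\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcoll}]
\emph{Convergence.} Approximate $\hat F$ by a local rule $A$ as in Lemma \ref{Lrule}. For fixed $g$, deleting on average $O(1)$ edges from $A_n$ makes its girth at least $g$. Apply Lemma \ref{Ldec}. For tours, join the $2k$ matchings in pairs and delete an edge from each cycle. We obtain $k$ disjoint partial solutions in $A_n$, with mean deficiencies at most $C(\eps+1/g)n+o(n)$.

Complete them one at a time by Lemma \ref{Lpatch}, each time taking $R$ to be the union of the current versions of the others. Letting $\eps\to0$ and $g\to\infty$, we get $\limsup\E\hat W_k\le\theta c(\hat F)$, as in \eqref{upper}. The union of the $k$ optimal solutions is $B$-regular. Steps 2 and 3 of Section \ref{Sfinite} therefore apply to it, with $(b,k)$ replaced by $(B,1)$, and give $\hat W_k\to\hat\Gamma_k$ in $L^1$.

\emph{Strict inequality.} Since $S_k$ has the Gamma law with shape $B$, the kernel $\E(h_k\mid S_k,S_k')$ is a competitor in the problem defining $\hat h$. Hence $\norm{\hat h}\le\norm{h_k}$, and equality would force $h_k=H(S_k,S_k')$ for some function $H$. Suppose this holds for some $k\ge2$.

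By \eqref{cavity}, $f_1$ is continuous and strictly increasing in $\om_1$. Given $(S_k,S_k')=(s,s')$, the pair $(S_1,S_1')$ has support $[0,s]\times[0,s']$. Since $h_k\ge h_1$, it follows that $H(s,s')\ge h_1(s,s')$ a.e. Then, for a.e.\ $s$,
\[
s=\E H(s,S_k')\ge\E h_1(s,S_k')>\E h_1(s,S_1')=s,
\]
a contradiction.

\emph{The limit of the difference.} Write $T:=S_k$, and regard $\hat h$ as a function of $(T,T')$. Put $\hat r:=\hat h-(T+T'-B)$. As in \eqref{Gr}, $\Gamma_k-\hat\Gamma_k=\frac\theta2(\norm{r_k}^2-\norm{\hat r}^2)$, so it suffices to show that $\norm{\hat r}\to0$ as $B\to\infty$. Let
\[
\tau:=\E(T\mid T\ge3B/4),\qquad Z:=(T-\tau)\ett{T\ge3B/4}.
\]
Then $\E Z=0$. Since $\P(T<3B/4)$ is exponentially small in $B$, we have $\tau=B+o(1)$ and $\norm{Z-(T-B)}\to0$. The kernel $h:=(TT'-ZZ')/B$ satisfies $\E'h=T$. It equals $\tau(T+T'-\tau)/B$ when $T,T'\ge3B/4$, and $TT'/B$ otherwise, so it is nonnegative for large $B$. By \eqref{rk} with $(b,k)$ replaced by $(B,1)$,
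\[
\norm{\hat r}\le\norm{h-(T+T'-B)}=B^{-1}\norm{(T-B)(T'-B)-ZZ'}\to0 .\qedhere
\]
\end{proof}

\section{Open questions}

We have no closed form for $\gamma_2$ or $\kappa$, and our proof of Theorem \ref{Tasy} gives no rate of convergence. Is $\norm{r_k}$ increasing in $k$? By \eqref{Gr} and Theorem \ref{Tbounds}, this would give $2k\le\gamma_k\le2k+0.0416$ for tours, for every $k$.

Throughout, $k$ is fixed while $n\to\infty$. The results of \cite{GMS} for paths cover all $k<n$, and it would be good to know for which $k=k(n)\to\infty$ we still have $w(M_k)/a_k\to1$ in probability.

\end{document}
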